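# Exact Minimax Rates for Budget-Balanced Bilateral Trade with One-Bit Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jin, Lu and Zhang determined the regret of globally budget-balanced bilateral trade with one-bit feedback up to polylogarithmic factors. We determine it up to absolute constants: it is $\Theta(T^{2/3})$ for independent values and $\Theta(T^{3/4})$ for correlated or adversarial values. For independent values, our $O(T^{2/3})$ bound holds against a stronger benchmark, the best budget-balanced distribution over price pairs, and needs no regularity assumption. The best previous bound for that benchmark was $\tilde O(T^{3/4})$ and required a bounded density.

## 1. Introduction

### Model

In each round $t=1,\dots,T$, a seller and a buyer arrive with values $S_t,B_t\in[0,1]$. The mechanism knows $T$, posts an *action* $(p_t,q_t)\in[0,1]^2$, and observes only
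$$Z_t=\mathbf 1\{S_t\le p_t,\ q_t\le B_t\}.$$
The gains from trade (GFT) are $(B_t-S_t)Z_t$ and the profit is $(q_t-p_t)Z_t$, so GFT is always at least profit. The *balance* $\Pi_t$ is the total profit after $t$ rounds. Global budget balance (GBB) requires $\Pi_T\ge0$ almost surely.

Values are *adversarial* if the sequence is arbitrary but fixed in advance. They are *correlated* if the pairs $(S_t,B_t)$ are i.i.d., and *independent* if in addition $S_t$ is independent of $B_t$.

Regret is a benchmark minus the mechanism's expected total GFT. The usual benchmark is the best fixed price $p=q$. A stronger one was introduced in [2]. For i.i.d. values, let $G(a)$ and $\pi(a)$ be the expected GFT and profit of an action $a$. We extend functions of actions linearly to distributions $\mu$ over actions, and set
$$\mathrm{OPT}=\sup\{G(\mu):\pi(\mu)\ge0\}.$$
No GBB posted-price mechanism has expected GFT above $T\cdot\mathrm{OPT}$, even if it knows the value distribution, because its time-averaged action distribution is feasible.

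The two benchmarks can differ by $\Omega(T)$ for independent values. Let $S$ be uniform on $\{0,0.6\}$ and $B$ uniform on $\{0.4,1\}$. The best fixed price yields $0.35$. An equal mixture of $(0.6,0.4)$ and $(0,0.4)$ has zero profit and yields $0.375$.

### Best previous results

- **Independent values, fixed price.** Chen, Jin, Lu and Zhang [1] prove an upper bound of $O(T^{2/3}\log^{5/3}T)$. They also prove that every GBB mechanism has worst-case regret $\Omega(T^{2/3})$.
- **Correlated or adversarial values, fixed price.** Bernasconi, Castiglioni, Celli and Fusco [2] prove an upper bound of $\tilde O(T^{3/4})$. Every GBB mechanism has worst-case regret $\Omega(T^{3/4})$ for correlated values, by [1] and independently [3].
- **The benchmark OPT.** Lunghi, Piccinato, Castiglioni and Marchesi [4] prove $\tilde O(T^{3/4})$ for possibly correlated values with a bounded density. Without a density bound they prove linear regret, using correlated instances. See [5] for an extension to corrupted markets.

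These lower bounds hold even with two-bit feedback, which reveals each agent's decision. Other recent work changes the feedback [6], the budget constraint [7] or the objective [8, 9].

### New results

**Theorem 1.** There is a one-bit mechanism that keeps $\Pi_t\ge0$ for all $t$ and, for all independent value distributions, satisfies
$$T\cdot\mathrm{OPT}-\mathbb E\sum_t(B_t-S_t)Z_t=O(T^{2/3}).$$

**Theorem 2.** There is a one-bit mechanism that keeps $\Pi_t\ge0$ for all $t$ and, for every fixed sequence of values, satisfies
$$\max_p\sum_t(B_t-S_t)\mathbf 1\{S_t\le p\le B_t\}-\mathbb E\sum_t(B_t-S_t)Z_t=O(T^{3/4}).$$

The implied constants are absolute, and we do not optimize them. With the lower bounds of [1], the theorems give the following rates for both one-bit and two-bit feedback.

| Values | Benchmark | Previous upper bound | Minimax regret |
|---|---|---|---|
| Independent | Fixed price | $O(T^{2/3}\log^{5/3}T)$ | $\Theta(T^{2/3})$ |
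| Independent | OPT | $\tilde O(T^{3/4})$, bounded density only | $\Theta(T^{2/3})$, no density needed |
| Correlated or adversarial | Fixed price | $\tilde O(T^{3/4})$ | $\Theta(T^{3/4})$ |

### Ideas and credit

For Theorem 1, crude estimates first make the problem linear in the unknown acceptance probabilities. One bit confounds the seller's probability with the buyer's. We separate them, at every scale, by swapping prices between two nearby draws from the learner's own distribution. A swap costs only the *square* of the distance. Moreover, near-optimal actions lie close to a monotone curve. These two facts make the costs summable over scales.

Both proofs also use the fact that learning is cheap in exactly those markets where raising money is expensive.

Collecting profit before subsidizing trades, and the near-diagonal grid, come from [2]. Estimating surplus with uniformly random prices comes from [10]. The multiscale separation is inspired by fractal elimination [1], and a related mixed-difference bound is used for profit maximization in [8]. We use Tsallis regularization as in [11], and a multiplier driven by a queue as in [12].

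**Conventions.** The symbols $\lesssim$ and $O$ hide absolute constants, and $\tilde O$ also hides powers of $\ln T$. We assume $T$ exceeds an absolute constant; otherwise we always post $(0,0)$. We write $x^+$ and $x^-$ for positive and negative parts.

## 2. A learning lemma

Let $\mathcal X\subseteq[0,1]^J$ be compact and convex, and discard coordinates that vanish identically on it. Coordinate $j$ has a rate $\eta_j\in(0,1/4]$ and one of two types:

- *Tsallis:* $\psi_j(y)=-2\sqrt y$ and $k_j(y)=\eta_j\sqrt y$.
- *Shannon:* $\psi_j(y)=y\ln y$ and $k_j(y)=\eta_j$.

Put $\Psi(x)=\sum_j\psi_j(x_j)/\eta_j\le0$.

In round $t$ a learner chooses $x_t\in\mathcal X$ and receives a random gain vector $\hat\theta_t$. Given the past, $\hat\theta_{tj}$ has mean $\theta_{tj}\in[-1,1]$ and second moment at most $V_{tj}$. The bound $V_{tj}$ is determined by the past and known to the learner. A round can be skipped by taking $\hat\theta_t=V_t=0$.

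**Lemma 3.** There is a learner whose points have positive coordinates and which satisfies, for each fixed $x^*\in\mathcal X$,
$$\mathbb E\sum_t\langle\theta_t,x^*-x_t\rangle\le\max_{\mathcal X}(-\Psi)+8\,\mathbb E\sum_{t,j}x_{tj}\,k_j(x_{tj})\,V_{tj}.$$

*Proof.* Fix $t$ and $j$, drop the indices, and write $k=k_j(x_{tj})$. Define
$$\tilde\theta=\begin{cases}\min\{\hat\theta,1/(4k)\}+kV&\text{if }kV\le1,\\ 1&\text{otherwise.}\end{cases}$$
Since $(y-1/(4k))^+\le ky^2$, in both cases we have, conditionally on the past,
$$\theta\le\mathbb E\tilde\theta\le\theta+2kV,\qquad \mathbb E\tilde\theta^2\le3V,\qquad k\tilde\theta\le\tfrac12.\tag{1}$$

Let $x_t$ maximize $\langle\sum_{s<t}\tilde\theta_s,x\rangle-\Psi(x)$ over $\mathcal X$. Its coordinates are positive because $\psi_j'(0+)=-\infty$. With $D_\Psi$ the Bregman divergence, the standard follow-the-regularized-leader inequality [13, Ch. 28] is
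$$\sum_t\langle\tilde\theta_t,x^*-x_t\rangle\le\Psi(x^*)-\Psi(x_1)+\sum_t\big[\langle\tilde\theta_t,x_{t+1}-x_t\rangle-D_\Psi(x_{t+1},x_t)\big].$$

The bracket splits over coordinates. A Tsallis coordinate that moves from $x$ to $x(1+d)^2$, with $d\ge-1$, contributes
$$\frac xk\big[k\tilde\theta(2d+d^2)-d^2\big]\le\frac{xk\tilde\theta^2}{1-k\tilde\theta}\le2xk\tilde\theta^2.$$
A Shannon coordinate contributes at most $\frac xk(e^{k\tilde\theta}-1-k\tilde\theta)\le xk\tilde\theta^2$. Take expectations and apply (1). ∎

## 3. Adversarial values: proof of Theorem 2

The traders' surplus at $(p,q)$ is
$$W_t(p,q)=(p-S_t+B_t-q)\,\mathbf 1\{S_t\le p,\ q\le B_t\}\in[0,2].$$

### The mechanism

Let $J=\lceil\log_8T^{1/4}\rceil$ and $\varepsilon=8^{-J}$. Run epochs $j=J,J-1,\dots,0$ until time runs out. Epoch $j$ has parameters
$$h=h_j=\varepsilon4^{-j},\qquad\rho=\rho_j=\varepsilon8^j.$$
Its *arms* are the pairs $(ih,(i-1)h)$ for $1\le i\le1/h$. The first epoch, $j=J$, is an exception: its arms are $(ih,ih)$ for $0\le i\le1/h$.

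Each epoch starts a fresh learner from Lemma 3 on the simplex over its arms, with Tsallis coordinates of rate $\sqrt{\rho/T}$. In each round, draw an arm $a_t=(p,q)$ from $x_t$ and a uniform $U\in[0,1]$. Then do one of the following.

- **Exploit**, with probability $1-\rho$: post $a_t$.
- **Measure**, with probability $\rho/2$: post $(p-U,q)$ or $(p,q+U)$, by a fair coin.
- **Earn**, with probability $\rho/2$: post $(q-U^2,q)$ or $(p,p+U^2)$, by a fair coin.

If a price falls outside $[0,1]$, post $(0,1)$ instead and record no trade and no profit. Give the learner
$$\hat\theta_{ta}=\frac{2Z_t\,\mathbf 1\{\text{measure},\ a_t=a\}}{\rho\,x_{ta}},\qquad V_{ta}=\frac2{\rho\,x_{ta}},$$
where $Z_t$ is the recorded bit. Epoch $j\ge1$ ends when the recorded profit of its earning rounds reaches $Th_{j-1}=4Th_j$. Epoch $0$ lasts until time $T$.

### Budget

Epoch $J$ never loses money. Epoch $j<J$ loses at most $h_j$ per round, and the preceding epoch earned at least $Th_j$. Hence $\Pi_t\ge0$ for all $t$.

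### Regret

Fix an epoch $j$. All sums below run over its rounds. Put $M=\mathbb E\sum_tW_t(a_t)$.

Measuring arm $a$ records a trade with probability $W_t(a)/2$, so $\theta_{ta}=W_t(a)/2$. Also $\sum_a\sqrt{x_a}\le\sqrt{2/h}$ on the simplex. Apply Lemma 3, skipping rounds outside the epoch. For every fixed arm $a$,
$$\mathbb E\sum_tW_t(a)\le M+O\big(\sqrt{T/(h\rho)}\big)=M+O(T^{3/4}2^{-j/2}).\tag{2}$$

Next we show that
$$\rho M\lesssim\varepsilon T\,2^{-j/3}.\tag{3}$$
For $j=0$ this follows from $M\le2T$, so let $j\ge1$.

Suppose $a_t=(p,q)$ would trade. The two earning actions then have expected recorded profits $((q-S_t)^+)^{3/2}/3$ and $((B_t-p)^+)^{3/2}/3$. One of $q-S_t$ and $B_t-p$ is at least $(W_t(a_t)-2h)/2$. So, given $a_t$, the expected earnings of the round are at least
$$\frac{\rho}{34}\big((W_t(a_t)-2h)^+\big)^{3/2}.$$
The epoch's total earnings are at most $4Th+1\le5Th$. Hölder's inequality therefore gives
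$$M\le2hT+T^{1/3}(170\,Th/\rho)^{2/3}.$$
Since $\rho^{1/3}h^{2/3}=\varepsilon2^{-j/3}$, this proves (3).

Let $p^*$ be the best fixed price for the whole sequence.

If $j<J$, take an arm $a=(p,q)$ with $q\le p^*\le p$. In every round, $W_t(a)$ is at least the GFT of $p^*$. The mechanism's GFT is at least $W_t(a_t)-h$ when it exploits, and at least $-h$ otherwise. By (2), the epoch's regret is at most $\rho M+hT+O(T^{3/4}2^{-j/2})$.

If $j=J$, let $a$ and $a'$ be adjacent diagonal arms enclosing $p^*$. An interval $[S_t,B_t]$ that contains $p^*$ and is longer than $h$ contains one of these two prices. So the GFT of $p^*$ is at most $W_t(a)+W_t(a')+h$. In this epoch $\rho=1$ and the mechanism's GFT is nonnegative. By (2), the regret is at most $2\rho M+hT+O(T^{3/4}2^{-j/2})$.

By (3), epoch $j$ has regret $O(T^{3/4}2^{-j/3})$ in both cases. Summing over $j$ proves Theorem 2. ∎

## 4. Independent values: preliminary stages

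### 4.1 Basic facts

Define
$$F(p)=\Pr(S\le p),\qquad A(p)=\int_0^pF,\qquad M_S(p)=\mathbb E[S\,\mathbf 1\{S\le p\}],$$
$$H(q)=\Pr(B\ge q),\qquad C(q)=\int_q^1H,\qquad M_B(q)=\mathbb E[B\,\mathbf 1\{B\ge q\}].$$
We regard these as functions of the action $(p,q)$. By independence,
$$\pi=(q-p)FH,\qquad G=FM_B-M_SH=W+\pi,\qquad\text{where }W=FC+HA.\tag{4}$$
Let $L_\lambda=G+\lambda\pi$ and $r=\max_a\pi(a)$. The maximum exists because $\pi$ is upper semicontinuous on $\{p\le q\}$ and nonpositive elsewhere.

**Lemma 4.** Suppose $\pi(\mu)\ge-b$ with $b\ge0$. Then
$$W(\mu)+|\pi|(\mu)\le6r\ln(e/r)+3b.$$
If $r>0$, then also $G(\mu)\le(1+b/r)\,\mathrm{OPT}$. Moreover, $r\le\mathrm{OPT}\le6r\ln(e/r)$.

*Proof.* For $x<q$ we have $F(x)H(q)\le\min\{1,r/(q-x)\}$. For $q\le x\le p$ we have $F(x)H(q)\le F(p)H(q)$. Integrating gives $HA\le r\ln(e/r)+\pi^-$, and the same bound holds for $FC$. The first claim follows because $\pi^+(\mu)\le r$ and $\pi^-(\mu)\le r+b$.

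For the second claim, mix $\mu$ with a profit-maximizing action in the ratio $r:b$. The mixture is feasible, and the added action has $G\ge0$. The last claim follows from $G\ge\pi$ and the case $b=0$. ∎

The next lemma is the reason no density assumption is needed.

**Lemma 5 (rounding).** Let $\mathcal P$ and $\mathcal Q$ be finite grids of seller and buyer prices containing $0$ and $1$. Suppose each grid interval has length at most $h$, and its length times the change of $F$ (respectively $H$) across it is at most $d$. Then any $\mu$ can be replaced by a distribution on $\mathcal P\times\mathcal Q$, changing $G$ by at most $2d$ and $\pi$ by at most $2h$.

*Proof.* Let $p$ lie in the grid interval $[p_0,p_1]$. Replace $p$ by a random endpoint $P$ with $\mathbb EF(P)=F(p)$. On this interval, $M_S(x)-p_0F(x)$ varies by at most $d$, and $xF(x)-p_0F(x)$ varies by at most $h$. By (4), the expectations of $G$ and $\pi$ change by at most $d$ and $h$. Then round $q$ in the same way. ∎

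Our mechanism posts an action with $p>q$ only when the balance is at least $1$. **Hence $\Pi_t\ge0$ always**, and the total GFT is nonnegative. If $r<T^{-1/2}$, Lemma 4 then bounds the regret by $\tilde O(\sqrt T)$. So we assume $r\ge T^{-1/2}$ in the analysis.

The mechanism has three preliminary stages and a main stage, and it stops at time $T$. When defining events, we let the preliminary stages run to completion.

### 4.2 Stage 1: a source of money

Cycle through the actions $(i2^{-j},(i+1)2^{-j})$ with $0\le i<2^j\le4\sqrt T$. Stop when one of them has earned total profit at least $k=12\ln T$, and call that action $a_0$.

There are at most $8\sqrt T$ such actions. A profit-maximizing pair has $q-p\ge T^{-1/2}$, so $[p,q]$ contains one of these dyadic intervals of length at least $(q-p)/4$. The best expected profit $r'$ among them is therefore at least $r/4$.

Apply Chernoff bounds to the first $\lceil2k/r'\rceil$ cycles. The best action fails to earn $k$ with probability at most $e^{-k/4}$. An action with $\pi<r'/6$ earns $k$ with probability at most $e^{-k/6}$. So with probability $1-O(1/T)$,
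$$\pi(a_0)\ge r/24\quad\text{and Stage 1 lasts }\tilde O(\sqrt T/r)\text{ rounds}.\tag{5}$$

In Stages 2 and 3, a *query* is a round in which a prescribed action is posted. Before each query we post $a_0$ until the balance is at least $1$. We call these extra rounds *refills*.

### 4.3 Stage 2: crude estimates of $F$ and $H$

Let $\delta=T^{-1/5}$, and let $\Gamma$ be the dyadic grid on $[0,1]$ with mesh in $(1/(2T),1/T]$. To *measure* $p$, average $\lceil64\delta^{-2}\ln T\rceil$ queries at $(p,0)$, and call the result $\tilde F(p)$.

Measure $0$ and $1$. Then, starting from $[0,1]$, recursively bisect each interval that is longer than the mesh of $\Gamma$ and whose endpoint estimates differ by more than $\delta/2$. Measure each new midpoint.

By Hoeffding's inequality, all errors are at most $\delta/8$ with probability $1-O(1/T)$. In that case:

- $F$ increases by more than $\delta/4$ across each bisected interval. So $\tilde O(1/\delta)$ points are measured, using $\tilde O(T^{3/5})$ queries.
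- Each final interval either is a single step of $\Gamma$, or has $F$-increment at most $3\delta/4$.

For $p\in\Gamma$, set
$$\hat F(p)=\min\big\{1,\ \delta+\max\{\tilde F(x):x\le p,\ x\text{ measured}\}\big\}.$$
Construct $\hat H$ symmetrically from queries $(1,q)$. Then $\hat F$ is nondecreasing, $\hat H$ is nonincreasing, and on $\Gamma$
$$\max\{F,\delta\}\le\hat F\le F+2\delta,\qquad\max\{H,\delta\}\le\hat H\le H+2\delta.\tag{6}$$

Define
$$\hat\pi=(q-p)\hat F\hat H,\qquad\hat r=\max_{\Gamma^2}\hat\pi,\qquad R=\max\{\hat r,T^{-1/50}\},\qquad\varepsilon=R^{1/24}T^{-1/3}.$$
Call the market *rich* if $\hat r>T^{-1/50}$, and *poor* otherwise.

By (6) and Lemma 5, $|\hat r-r|\le5\delta$. So $r\le2R$ always, and $r\ge R/2$ in a rich market. In a poor market, $\ln(e/r)\le\ln(e\sqrt T)\lesssim\ln(e/R)$. In both cases,
$$\ln(e/r)\lesssim\ln(e/R),\qquad\varepsilon\ln(e/R)\lesssim T^{-1/3},\qquad T^{-0.335}\le\varepsilon\le T^{-1/3}.\tag{7}$$

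### 4.4 Stage 3: the integrals

Let $N=\lceil\varepsilon T\rceil$. Query $(U_i,0)$ for independent uniform $U_1,\dots,U_N$, obtaining bits $Z_i$. For $p\in\Gamma$, set
$$\tilde A(p)=\frac1N\sum_iZ_i\mathbf 1\{U_i\le p\},\qquad\hat A=\min\{\tilde A,\hat F\}.$$
Define $\tilde C$ and $\hat C=\min\{\tilde C,\hat H\}$ symmetrically. Under (6) the truncation does not increase the error, since $A\le F$ and $C\le H$.

Let $\Xi$ be the least number with $|\tilde A-A|\le\Xi A^{1/4}$ and $|\tilde C-C|\le\Xi C^{1/4}$ on $\Gamma$. Conditionally on the earlier stages,
$$\mathbb E\,\Xi\lesssim N^{-1/2}.\tag{8}$$

To prove (8), note that $\tilde A$ is the empirical distribution function of variables equal to $U_i$ if $Z_i=1$, and to $2$ otherwise. It therefore has the law of $K_N\circ A$, where $K_N$ is the empirical distribution function of $N$ uniform variables. The process $(K_N(y)-y)/(1-y)$ is a martingale with variance $y/(N(1-y))$. Doob's inequality gives
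$$\mathbb E\sup_{y\le2^{-j}}|K_N(y)-y|\lesssim2^{-j/2}N^{-1/2}$$
for $j\ge1$, and the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality gives it for $j=0$. Multiply by $2^{(j+1)/4}$ and sum over $j$. The same argument applies to $\tilde C$.

Call the run *clean* if (5) holds, all Stage 2 errors are at most $\delta/8$, and $|\tilde A-A|,|\tilde C-C|\le\delta$ on $\Gamma$. Using DKW for the last condition, the run is clean with probability $1-O(1/T)$. Other runs therefore contribute $O(1)$ to the regret. If a later construction is undefined on such a run, we post $(0,0)$ from then on.

**Lemma 6.** The preliminary stages have expected regret $O(T^{2/3})$.

*Proof.* Stage 1 rounds and refills have $G\ge0$, so each costs at most OPT. By (5) and Lemma 4, Stage 1 costs $\tilde O(\sqrt T)$.

Let $Q$ be the number of queries made by time $T$. On a clean run $Q\le\tilde O(T^{3/5})+2N$, so (7) gives $\mathbb EQ\lesssim T^{2/3}/\ln(e/r)$. Each query costs at most $2$.

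The balance is below $2$ after any refill, and each query loses at most $1$. So the refills earn at most $Q+2$ in total. When (5) holds, each refill earns at least $r/24$ in expectation. Their expected cost is thus at most $24(\mathbb EQ+2)\,\mathrm{OPT}/r+O(1)\lesssim T^{2/3}$. ∎

## 5. The structure of near-optimal actions

From now on, condition on a clean outcome of the preliminary stages. Put $\hat W=\hat F\hat C+\hat H\hat A$ and $\hat G=\hat W+\hat\pi$. On $\Gamma^2$, the errors of $\hat\pi$, $\hat W$ and $\hat G$ are at most $4\delta$, $6\delta$ and $10\delta$.

### 5.1 The price of money

We construct a number $\Lambda$ and an action $a^+$ with $p<q$. With $\bar\Lambda=\Lambda/(1+\Lambda)$, they will satisfy
$$L_\Lambda(a^+)\ge\mathrm{OPT},\qquad\bar\Lambda\ge\delta,\qquad\Lambda\lesssim\ln(e/R).\tag{9}$$

**Poor market.** Take $a^+=a_0$ and $\Lambda=144\ln(e\sqrt T)$. Then (9) follows from (5) and Lemma 4.

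**Rich market.** Let $\kappa=11\delta$, $\underline G=\hat G-\kappa$ and $\underline\pi=\hat\pi-\kappa$. Define
$$\widehat{\mathrm{OPT}}=\kappa+\max\{\hat G(\mu):\mu\text{ on }\Gamma^2,\ \hat\pi(\mu)\ge-\kappa\}.$$
Lemma 5 gives $\widehat{\mathrm{OPT}}\ge\mathrm{OPT}$. Lemma 4 with $b=2\kappa$ gives $\widehat{\mathrm{OPT}}\le\mathrm{OPT}+\tilde O(\delta)$. Let
$$\Lambda=\min_{a\in\Gamma^2:\ \underline\pi(a)>0}\frac{\widehat{\mathrm{OPT}}-\underline G(a)}{\underline\pi(a)},$$
and let $a^+$ attain the minimum. Then $L_\Lambda(a^+)\ge\underline G(a^+)+\Lambda\underline\pi(a^+)=\widehat{\mathrm{OPT}}$.

Every numerator above is at least $2\kappa$, so $\Lambda\ge2\kappa$. The maximizer of $\hat\pi$ has $\underline\pi\ge R/2$ and $\underline G\ge0$, so $\Lambda\le2\widehat{\mathrm{OPT}}/R\lesssim\ln(e/R)$. This proves (9).

In a rich market, also define
$$\operatorname{gap}(a)=\widehat{\mathrm{OPT}}-\underline G(a)-\Lambda\underline\pi(a).$$
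This is nonnegative on $\Gamma^2$. If $\underline\pi(a)>0$, that follows from the definition of $\Lambda$. Otherwise, some mixture $\mu$ of $a$ and $a^+$, with positive weight on $a$, has $\underline\pi(\mu)=0$. Then $\operatorname{gap}(\mu)\ge0$ by the definition of $\widehat{\mathrm{OPT}}$, while $\operatorname{gap}(a^+)=0$. The error bounds also give
$$0\le L_\Lambda(a)-\big(\widehat{\mathrm{OPT}}-\operatorname{gap}(a)\big)\le\tilde O(\delta).\tag{10}$$

### 5.2 The decision set

Let $h$ be the largest power of two not exceeding $\varepsilon/\bar\Lambda$. Then $\varepsilon/2\le h\le\varepsilon/\delta\le T^{-2/15}$. Let $\mathcal P\subseteq\Gamma$ consist of the multiples of $h$ and the measured seller prices, and define $\mathcal Q$ likewise.

By the description of the final intervals in Stage 2, Lemma 5 applies with $d=\max\{1/T,h\delta\}\le\varepsilon$. It gives a distribution $\mu^*$ on $\mathcal P\times\mathcal Q$ with $G(\mu^*)\ge\mathrm{OPT}-3\varepsilon$ and $\pi(\mu^*)\ge-2h$. Since $\Lambda h\le(1+\Lambda)\varepsilon$,
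$$L_\lambda(\mu^*)\ge\mathrm{OPT}-5(1+\Lambda)\varepsilon\qquad\text{for all }\lambda\in[0,\Lambda].\tag{11}$$

In a rich market, call an action in $\mathcal P\times\mathcal Q$ *live* if its gap is at most $T^{-1/20}$, and *dead* otherwise. In a poor market, all these actions are live. Let $\mathcal M$ be the set of distributions $\mu$ on $\mathcal P\times\mathcal Q$ with
$$\hat W(\mu)+|\hat\pi|(\mu)\le20\sqrt R,\qquad\mu(\text{dead})\le\varepsilon/\delta.\tag{12}$$

The distribution $\mu^*$ satisfies both constraints strictly. For the first, Lemma 4 bounds the left side by $12\sqrt{2R}+6h+10\delta$, using $r\ln(e/r)\le2\sqrt r$. For the second, in a rich market (10) and (11) give $\operatorname{gap}(\mu^*)=\tilde O(\delta)$. Markov's inequality then gives
$$\mu^*(\text{dead})=\tilde O(T^{-0.15})<T^{-0.135}\le\varepsilon/\delta.$$
In particular, $\mathcal M$ contains a distribution of full support.

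### 5.3 Live actions are nearly monotone

Use the coordinates
$$\xi(p)=\hat F(p)+\bar\Lambda p,\qquad\zeta(q)=1-\hat H(q)+\bar\Lambda q.$$
Both are increasing, with values in $[0,2)$. The *level-$\ell$ square* of an action is $(\lfloor2^\ell\xi\rfloor,\lfloor2^\ell\zeta\rfloor)$.

Define integers $m<n$ by
$$T^{1/400}\le2^m<2T^{1/400},\qquad\varepsilon/4<4^{-n}\le\varepsilon.$$
Let $\nu=1$ in a rich market and $\nu=2^m$ in a poor market. Then
$$\nu R^{1/4}\le2R^{1/8}=2\varepsilon^3T,\qquad\delta\le2^{-n},\qquad n\delta^2\le\varepsilon.\tag{13}$$

**Lemma 7.** For $0\le\ell\le m$, at most $8\nu2^\ell$ level-$\ell$ squares contain a live action.

*Proof.* There are $4\cdot4^\ell$ squares in all, which settles the poor case.

In a rich market, put $\tau=T^{-1/20}/\widehat{\mathrm{OPT}}\le2T^{-0.03}$. By (10), live actions have $L_\Lambda\ge(1-\tau)\widehat{\mathrm{OPT}}>0$, and all actions in $\Gamma^2$ have $L_\Lambda\le(1+\tau)\widehat{\mathrm{OPT}}$.

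Where $F,H>0$, we can write $L_\Lambda=(1+\Lambda)F(p)H(q)\,(\beta(q)-\alpha(p))$, with
$$\alpha(p)=(1-\bar\Lambda)\,\mathbb E[S\mid S\le p]+\bar\Lambda p,\qquad\beta(q)=(1-\bar\Lambda)\,\mathbb E[B\mid B\ge q]+\bar\Lambda q.$$
Both conditional means are nondecreasing in the price.

Let $(p,q)$ and $(p',q')$ be live, with $p<p'$ and $q>q'$. Put
$$d=\beta(q')-\alpha(p')\in(0,1],\qquad x=\frac{\alpha(p')-\alpha(p)}d,\qquad y=\frac{\beta(q)-\beta(q')}d.$$
Then
$$1+\frac{xy}{1+x+y}=\frac{L_\Lambda(p,q')\,L_\Lambda(p',q)}{L_\Lambda(p,q)\,L_\Lambda(p',q')}\le1+5\tau.$$

Suppose $x\le y$. Then $x^2/(1+2x)\le5\tau$, so $x\le3\sqrt\tau$. Hence $\bar\Lambda(p'-p)\le3\sqrt\tau$, and
$$\frac{F(p')}{F(p)}=\frac{L_\Lambda(p',q)}{L_\Lambda(p,q)}\cdot\frac{1+x+y}{1+y}\le1+O(\sqrt\tau).$$
Thus $\xi(p')-\xi(p)=O(\sqrt\tau+\delta)<2^{-m}$. If instead $y\le x$, the symmetric argument gives $\zeta(q)-\zeta(q')<2^{-m}$.

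It follows that squares $(i,j)$ and $(i+k,j-k)$ with $k\ge2$ cannot both contain live actions. So each anti-diagonal has at most two such squares, and there are fewer than $4\cdot2^\ell$ anti-diagonals. ∎

### 5.4 Blocks, cells and strips

We partition the live actions in three ways.

- For integers $i,j\ge0$, a *block* consists of the live actions with $\hat F\in(2^{-i-1},2^{-i}]$ and $\hat H\in(2^{-j-1},2^{-j}]$. Its *size* is $z=2^{-i-j}$. There are $O(\ln^2T)$ nonempty blocks, and $\sum_{\text{blocks}}z^{1/4}=O(1)$.
- A *level-$\ell$ cell* is a nonempty intersection of a block with a level-$\ell$ square.
- A *seller strip* is the nonempty set of all actions in one level-$m$ cell that have a given seller price. *Buyer strips* are defined symmetrically.

The seller prices in a level-$m$ square lie in an interval of length $2^{-m}/\bar\Lambda$. Their number is at most $2^{1-m}/\varepsilon+\tilde O(1/\delta)\lesssim2^{-m}/\varepsilon$. Together with Lemma 7, this shows that each block contains
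$$\begin{cases}O(\nu2^\ell)&\text{level-}\ell\text{ cells, if }\ell\le m,\\ O(\nu4^\ell2^{-m})&\text{level-}\ell\text{ cells, if }\ell>m,\\ O(\nu/\varepsilon)&\text{strips.}\end{cases}\tag{14}$$

## 6. The main stage

### 6.1 The mechanism

In round $t$, the multiplier is $\lambda_t=\lambda(\Pi_{t-1})$, where
$$\lambda(x)=\Lambda\min\{1,(2-x/\sqrt T)^+\}.$$
If $\Pi_{t-1}<1$, post $a^+$ and skip the learner.

Otherwise the round is a *learning round*. The learner of Section 6.3 supplies a distribution $\mu_t\in\mathcal M$ of full support, and we draw $a_t=(p,q)$ from it. If $a_t$ is dead, we post it. If it is live, we run one of the following probes.

For $0\le k\le n$, *seller probe $k$* draws $(p',q')$ afresh from $\mu_t$ conditioned on the level-$k$ cell of $a_t$, and posts $(p,q')$. Seller probe $-1$ posts $(p,0)$. The corresponding *buyer probes* post $(p',q)$ and $(1,q)$. Every probe records
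$$Y=1-\frac{Z_t}{\hat F\hat H},$$
with $\hat F$ and $\hat H$ evaluated at the posted prices.

To choose the probe, set
$$\rho_\ell=\varepsilon\,4^\ell\,2^{-\min\{\ell,m\}/2}\quad(0\le\ell\le n),\qquad\rho_*=1-\sum_{\ell=0}^n\rho_\ell.$$
The sum is at most $2\rho_n\le8\cdot2^{-m/2}$, so $\rho_*\ge1/2$. Independently draw a uniform side (seller or buyer), a uniform sign $\chi$, and an index $\ell\in\{*,0,\dots,n\}$ with probability $\rho_\ell$. On the chosen side, run:

- probe $n$, if $\ell=*$;
- probe $\ell-1$, if $\ell\ne*$ and $\chi=+1$;
- probe $\ell$, if $\ell\ne*$ and $\chi=-1$.

**Lemma 8.** In a learning round, the conditional expectation of $L_{\lambda_t}$ at the posted action is at least $L_{\lambda_t}(\mu_t)-O((1+\Lambda)\varepsilon)$.

*Proof.* Write $L=L_{\lambda_t}/(1+\Lambda)=F\phi_B-\phi_SH$, where
$$\phi_S(p)=\frac{M_S(p)+\lambda_t\,pF(p)}{1+\Lambda},\qquad\phi_B(q)=\frac{M_B(q)+\lambda_t\,qH(q)}{1+\Lambda}.$$

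Consider probe $k\ge0$ and condition on the cell. The actions $(p,q)$ and $(p',q')$ are then i.i.d. Let $\Delta$ denote the difference of a function between them. On either side, the expected loss in $L$ is
$$\tfrac12\,\mathbb E\big[L(p,q)+L(p',q')-L(p,q')-L(p',q)\big]=\tfrac12\,\mathbb E\big[\Delta F\,\Delta\phi_B-\Delta\phi_S\,\Delta H\big].$$
Both summands of $\xi$ are monotone, so $|\Delta\hat F|\le2^{-k}$ and $\bar\Lambda|\Delta p|\le2^{-k}$. By (6) and (13), $|\Delta F|\le3\cdot2^{-k}$. Also $|\Delta\phi_S|\le|\Delta F|+\bar\Lambda|\Delta p|$. The same bounds hold for the buyer, so the loss is $O(4^{-k})$. For $k=-1$ this bound is trivial.

Averaging over probes, the loss is $O(4^{-n}+\sum_{\ell=0}^n\rho_\ell4^{-\ell})=O(\varepsilon(1+n2^{-m/2}))=O(\varepsilon)$. ∎

### 6.2 Estimating the two acceptance probabilities

The remaining unknowns are the relative errors
$$u=1-F/\hat F,\qquad v=1-H/\hat H.$$
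By (6), they lie in $[0,1]$ and satisfy $\hat Fu\le2\delta$ and $\hat Hv\le2\delta$. We estimate $u$ from seller probes. The construction for $v$ is symmetric.

Fix a learning round. For functions on live actions, let $\mathsf E_k$ denote averaging under $\mu_t$ within level-$k$ cells, and let $\mathsf E_*$ denote averaging within seller strips. Set $\mathsf E_{-1}v=0$, which agrees with $v=0$ at $q=0$.

Given $a_t=a$, the mean of $Y$ under seller probe $k$ is $f_k(a)$, where
$$f_k=u+(1-u)\,\mathsf E_kv\in[0,1].$$
If $a$ is in a block of size $z$, the posted prices have $\hat F\hat H>z/4$. Therefore
$$|f_k-u-\mathsf E_kv|\le16\delta^2/z,\qquad\mathbb E[Y^2\mid a_t=a,\text{ probe }k]\le5/z.\tag{15}$$

Define the $[-1,1]$-valued functions
$$g_*=\mathsf E_*f_n,\qquad g_\ell=\mathsf E_*\mathsf E_\ell(f_{\ell-1}-f_\ell)\quad(0\le\ell\le n).$$
If each $f_k$ is replaced by $u+\mathsf E_kv$, then $g_*$ becomes $u+\mathsf E_*\mathsf E_nv$, because $u$ is constant on seller strips. Since cells are nested, $g_\ell$ becomes $\mathsf E_*(\mathsf E_{\ell-1}v-\mathsf E_\ell v)$. The sum of these expressions telescopes to $u$. All averages stay within blocks, so (15) gives
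$$\tilde u:=g_*+\sum_{\ell=0}^ng_\ell=u+O(n\delta^2/z)\quad\text{on live actions}.\tag{16}$$

We now estimate each $g_\ell$. Set $Y_\ell=0$ unless the seller side and the index $\ell$ were drawn. In that case, set $Y_*=2Y/\rho_*$ or $Y_\ell=4\chi Y/\rho_\ell$. Given $a_t=a$, these variables have means $f_n(a)$ and $f_{\ell-1}(a)-f_\ell(a)$ respectively. By (15), their second moments are at most $40/(\rho_\ell z)$.

Let $c_\ell(a)$ be the level-$\ell$ cell of $a$, and let $c_*(a)$ be its seller strip. For $\ell\in\{*,0,\dots,n\}$, define the random function
$$\hat g_\ell=\frac{Y_\ell}{\mu_t(c_\ell(a_t))}\,\mathsf E_*\mathbf 1_{c_\ell(a_t)},$$
with $\hat g_\ell=0$ if $a_t$ is dead. Conditionally on the past, linearity and Jensen's inequality for $\mathsf E_*$ give
$$\mathbb E\,\hat g_\ell=g_\ell,\qquad\mathbb E\,\hat g_\ell^2\le V_\ell:=\frac{40}{\rho_\ell z}\,\mathsf E_*\!\left[\frac1{\mu_t(c_\ell(\cdot))}\right].\tag{17}$$

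Let $\mathcal K_\ell$ be the partition into level-$\ell$ cells if $0\le\ell\le m$, and into seller strips otherwise. The functions $g_\ell$, $\hat g_\ell$ and $V_\ell$ are constant on each $c\in\mathcal K_\ell$. Each strip lies inside one cell of every level up to $m$, so
$$V_\ell(c)=\frac{40}{\rho_\ell\,z\,\mu_t(c)}\qquad\text{if }0\le\ell\le m\text{ or }\ell=*.\tag{18}$$

### 6.3 The learner

We apply Lemma 3 to the image of $\mathcal M$ under a linear map $X$. Write $D=3(1+\Lambda)$ and $\hat L_\lambda=\hat W+(1+\lambda)\hat\pi$. The map has three kinds of coordinates.

**Base coordinates.** Each action $a$ has a Shannon coordinate $\mu(a)$ of rate $T^{-1/2}$. Its gain is the known number $\hat L_{\lambda_t}(a)/D\in[-1,1]$, with $V=1$. These coordinates determine $\mu_t$ and give it full support.

**Seller coordinates.** We use three weights $w$, each with a coefficient $b_w$:
$$(w,b_w)=(\hat F\hat C,\,-1),\qquad(\hat\pi^+,\,-1-\lambda_t),\qquad(\hat\pi^-,\,1+\lambda_t).$$
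Each weight satisfies $0\le w\le\hat F\hat H$. For each $w$, each $\ell\in\{*,0,\dots,n\}$ and each $c\in\mathcal K_\ell$, there is a separate coordinate
$$X_c(\mu)=\sum_{a\in c}\mu(a)\,w(a).$$
Its gain is $b_w\hat g_\ell(c)/D$, with second-moment bound $V_\ell(c)$. Its type is:

- Tsallis with rate $\sqrt{\rho_\ell/T}$, if $0\le\ell\le m$ or $\ell=*$;
- Shannon with rate $2^{m/4}\sqrt R/(\varepsilon T)$, if $m<\ell\le n$.

**Buyer coordinates.** These are symmetric, with $\hat H\hat A$ in place of $\hat F\hat C$.

Let $\theta_t$ be the conditional mean of the gain vector.

**Lemma 9.** In every learning round, every $\mu\in\mathcal M$ satisfies
$$\big|L_{\lambda_t}(\mu)-D\langle\theta_t,X(\mu)\rangle\big|\lesssim(1+\Lambda)\varepsilon+\Xi R^{1/8}.$$

*Proof.* Write $\lambda=\lambda_t$. From (4) we get the exact identity
$$\begin{aligned}L_\lambda={}&\hat L_\lambda-\big(\hat F\hat C+(1+\lambda)\hat\pi\big)u-\big(\hat H\hat A+(1+\lambda)\hat\pi\big)v\\&+(1+\lambda)\hat\pi uv+F(C-\hat C)+H(A-\hat A).\end{aligned}$$

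The quantity $D\langle\theta_t,X(\mu)\rangle$ is the $\mu$-average of the first line on the right, after two changes.

1. On live actions, $u$ and $v$ are replaced by $\tilde u$ and $\tilde v$. The weights are at most $z$, so by (16) the error is $O((1+\Lambda)n\delta^2)$.
2. On dead actions, $u$ and $v$ are replaced by $0$. The error is $O((1+\Lambda)\,\delta\,\mu(\text{dead}))$.

By (12) and (13), both errors are $O((1+\Lambda)\varepsilon)$.

In the second line, $|\hat\pi|uv\le4\delta^2$. The last two terms have total absolute value at most $2\Xi W^{1/4}$. By (12), $W(\mu)\lesssim\sqrt R$, so Jensen's inequality bounds their average by $O(\Xi R^{1/8})$. ∎

**Lemma 10.** Summing over learning rounds,
$$\mathbb E\sum_t\langle\theta_t,X(\mu^*)-X(\mu_t)\rangle\lesssim\varepsilon T.$$

*Proof.* We bound the right side of Lemma 3 one family of coordinates at a time. The base coordinates contribute $\tilde O(\sqrt T)$. For the others, fix a side, a weight $w$ and an index $\ell$.

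*Tsallis families.* For $\mu\in\mathcal M$, the coordinates $X_c(\mu)$ within a block of size $z$ sum to at most $\min\{z,20\sqrt R\}\lesssim z^{1/2}R^{1/4}$. Suppose each block contains at most $K$ members of $\mathcal K_\ell$. By Cauchy–Schwarz,
$$\sum_c\sqrt{X_c(\mu)}\lesssim\sqrt K\,R^{1/8}\sum_{\text{blocks}}z^{1/4}\lesssim\sqrt K\,R^{1/8}.$$
Since $X_c(\mu_t)\le z\mu_t(c)$, equation (18) gives
$$X_c(\mu_t)^{3/2}\,V_\ell(c)\le40\sqrt{X_c(\mu_t)}/\rho_\ell.$$
With rate $\sqrt{\rho_\ell/T}$, both terms of Lemma 3 are therefore $O(\sqrt{KR^{1/4}T/\rho_\ell})$.

Now use (13) and (14).

- For $0\le\ell\le m$, we have $K\lesssim\nu2^\ell$ and $\rho_\ell=\varepsilon2^{3\ell/2}$. The contribution is $O(\varepsilon T2^{-\ell/4})$.
- For $\ell=*$, we have $K\lesssim\nu/\varepsilon$ and $\rho_*\ge1/2$. The contribution is $O(\varepsilon T)$.

These contributions sum to $O(\varepsilon T)$.

*Shannon families.* Let $m<\ell\le n$. The inequality $x\ln(1/x)\le x\ln T+1/T$, together with (12) and (14), gives $\sum_cX_c\ln(1/X_c)=\tilde O(\sqrt R)$ on $\mathcal M$. So the first term of Lemma 3 is $\tilde O(\varepsilon T2^{-m/4})$.

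By (17) and $X_c(\mu_t)\le z\mu_t(c)$,
$$\sum_cX_c(\mu_t)V_\ell(c)\le\frac{40}{\rho_\ell}\sum_{a\text{ live}}\frac{\mu_t(a)}{\mu_t(c_\ell(a))}=\frac{40}{\rho_\ell}\,\#\{\text{level-}\ell\text{ cells}\}=\tilde O\!\left(\frac{\nu2^{-m/2}}\varepsilon\right).$$
The second term of Lemma 3 is thus $\tilde O(2^{-m/4}\nu\sqrt R/\varepsilon^2)$. By (13), this is also $\tilde O(\varepsilon T2^{-m/4})$.

There are $O(\ln T)$ Shannon families, and $2^m\ge T^{1/400}$. Together they contribute $O(\varepsilon T)$. ∎

### 6.4 Proof of Theorem 1

All sums below run over the main stage. Let $\bar a_t$ be the action actually posted. Then
$$\sum_t\big(\mathrm{OPT}-G(\bar a_t)\big)=\sum_t\big(\mathrm{OPT}-L_{\lambda_t}(\bar a_t)\big)+\sum_t\lambda_t\,\pi(\bar a_t).\tag{19}$$

**The first sum.** If $\Pi_{t-1}<1$, then $\lambda_t=\Lambda$ and $\bar a_t=a^+$, so the term is nonpositive by (9). For learning rounds, use (11) to compare OPT with $\mu^*$, Lemmas 9 and 10 to compare $\mu^*$ with $\mu_t$, and Lemma 8 to compare $\mu_t$ with $\bar a_t$. The expectation of the sum is at most
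$$O\big((1+\Lambda)\varepsilon T+T\,\Xi R^{1/8}\big).$$

**The second sum.** Its expectation equals that of $\sum_t\lambda(\Pi_{t-1})(\Pi_t-\Pi_{t-1})$. Let $\Phi(x)=\int_0^x\lambda$, which lies in $[0,2\Lambda\sqrt T]$ for $x\ge0$. The function $\lambda$ is $(\Lambda/\sqrt T)$-Lipschitz and $|\Pi_t-\Pi_{t-1}|\le1$. Hence
$$\lambda(\Pi_{t-1})(\Pi_t-\Pi_{t-1})\le\Phi(\Pi_t)-\Phi(\Pi_{t-1})+\Lambda/\sqrt T.$$
Telescoping bounds the expectation of the second sum by $3\Lambda\sqrt T=\tilde O(\sqrt T)$.

It remains to average over clean outcomes of the preliminary stages. By (7) and (9),
$$(1+\Lambda)\varepsilon T\lesssim T^{2/3}.$$
The number $R$ is fixed before Stage 3. So by (8), the conditional expectation of $T\,\Xi R^{1/8}$ is at most a constant times
$$TR^{1/8}(\varepsilon T)^{-1/2}=R^{5/48}\,T^{2/3}\le T^{2/3}.$$

Thus (19) contributes $O(T^{2/3})$ to the expected regret. The preliminary stages contribute $O(T^{2/3})$ by Lemma 6, and runs that are not clean contribute $O(1)$. The balance is never negative, because queries and learning rounds take place only when it is at least $1$, and all other actions have $p\le q$. This proves Theorem 1. ∎
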